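\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\St}{\mathcal S}
\newcommand{\1}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\decu}{\textup{dec-u}}

\title{Short proofs of the smoothing and decoupling exponents\\ in von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Qiu and Zhang determined the exponent for smoothing the max-relative entropy on an arbitrary von Neumann algebra. We give a short proof of their theorem that works directly in the given algebra. It consists of Sakai's Radon--Nikodym theorem, Chebyshev's inequality for the relative modular operator, and the separation of two convex sets in the plane. No crossed product, semifinite approximation, pinching or classical large-deviation theorem is needed.

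The same argument gives their converse bound for catalytic decoupling from a von Neumann algebraic reference system. Their achievability bound follows from a convex-split lemma that we derive from Bessel's inequality. Together these give the reliability function below the critical rate.
\end{abstract}

\section{Introduction}

Smooth entropies describe information-processing tasks in which a resource is used once and a small error is allowed \cite{Renner}. Many of them derive from the max-relative entropy \cite{Datta}. Smoothing this quantity means moving a state $\rho$ as little as possible so that it lies below a given multiple of $\sigma$. For tensor powers of matrices, Li, Yao and Hayashi \cite{LYH} expressed the exponential rate of the required purified distance through sandwiched R\'enyi divergences. Their formula is closely tied to the strong converse exponent of hypothesis testing, found by Mosonyi and Ogawa \cite{MO}.

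Decoupling asks for the cost of erasing the correlations between a system and a reference. Its catalytic form \cite{MBDRC} permits an uncorrelated ancilla and can be achieved by convex splitting \cite{ADJ}. Li and Yao \cite{LY} found the reliability function of this task below a critical rate, again in finite dimensions.

Several of these results have been extended to von Neumann algebras. Fawzi, Gao and Rahaman \cite{FGR} proved the asymptotic equipartition property. The strong converse exponent was obtained by Hiai and Mosonyi \cite{HM} for injective algebras, and by Junge and LaRacuente \cite{JL} for all algebras when $\rho$ is dominated by a multiple of $\sigma$. Hiai, Mosonyi and Tomamichel \cite[Lemma VI.3]{HMT} extended the equality of the sandwiched and regularized measured R\'enyi divergences from semifinite to general algebras. Lin, Qiu and Zhang \cite{LQZ} generalized both \cite{LYH} and \cite{LY}. They pass to finite algebras by the reduction of Haagerup, Junge and Xu \cite{HJX}, approximate densities by operators of finite spectrum, pinch, and apply Cram\'er's theorem. For decoupling they also establish an operator layer-cake formula and extend a trace inequality from \cite{CGHHL}.

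Our first aim is a direct proof of their smoothing theorem. For a normal state $\rho$, a normal positive functional $\sigma$ and $r\ne D_\infty(\rho\Vert\sigma)$, it states that
\[
 \lim_{n\to\infty}-\frac1n\log\Delta(\rho^{\ot n}\Vert\sigma^{\ot n},nr)
 =\frac12\sup_{s\ge0}s\bigl(r-D_{1+s}(\rho\Vert\sigma)\bigr).
\]
The proof has three steps. Sakai's theorem compares $\Delta^2$ with the hockey-stick divergence (Lemma~\ref{lem:sakai}). Polynomial decay of the hockey-stick divergence bounds a R\'enyi divergence up to a universal additive constant, which vanishes on regularization (Lemma~\ref{lem:tail}). Finally, tests can be tensored, so a separating line selects the R\'enyi order (Lemma~\ref{lem:line}). Infinite divergences and nonfaithful functionals need no approximation.

Our second aim is the decoupling theorem of \cite{LQZ}, which gives two bounds on the reliability function and, below the critical rate, the equality
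\[
 E^{\dec}(\rho,r)=\max_{0\le s\le1}s\Bigl(r-\frac12I_{1+s}(\M:\HH)_\rho\Bigr).
\]
The converse reuses Lemmas~\ref{lem:tail} and~\ref{lem:line}. For achievability we estimate the fidelity directly, which avoids the layer-cake formula and the trace inequality. We do not reprove those two results.

Both theorems are due to \cite{LQZ}, and several of our ingredients have precedents. Lemma~\ref{lem:sakai} is the Datta--Renner lemma \cite{DR} in the form of Regula, Lami and Datta \cite{RLD}, with Sakai's theorem supplying their geometric mean. Lemma~\ref{lem:tail} is an instance of the weak-type argument of real interpolation \cite{BL}. Its closest relative known to us is the work of Wang and Yang \cite{WY}, who bound R\'enyi divergences of finite-dimensional channels using dilations approximated to within a hockey-stick error. Multiplicative testing bounds for composite hypotheses appear in \cite{FFF}, and Lemma~\ref{lem:add} adapts the additivity theorem of Hayashi and Tomamichel \cite{HT}. In Lemma~\ref{lem:split}, the reduction to an observable on one pair with controlled second moment is the idea used by Wilde \cite{Wilde}. Regula and Tomamichel \cite{RT} use related second-moment estimates to obtain measured R\'enyi bounds for decoupling.

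Section~\ref{sec:pre} lists the definitions and standard facts that we use. Section~\ref{sec:smooth} proves the smoothing theorem, and Section~\ref{sec:dec} proves the decoupling theorem.

\section{Preliminaries}\label{sec:pre}

\subsection{Von Neumann algebras and relative modular operators}

Let $\M$ be a von Neumann algebra. We write $\M_*^+$ for its normal positive functionals and $\St(\M)$ for its normal states. A \emph{test} is an element $T\in\M$ with $0\le T\le\1$. Tensor powers are denoted by $\M_n=\M^{\bar\ot n}$ and $\rho_n=\rho^{\ot n}$. Logarithms are to base $2$.

We represent $\M$ in standard form on $L^2(\M)$, with conjugation $J$; see \cite{Takesaki,Hiai}. Thus $J\M'J=\M$, and each $\sigma\in\M_*^+$ has a canonical vector representative $\xi_\sigma=J\xi_\sigma$. The relative modular operator is $\Delta_{\omega,\sigma}=S_{\omega,\sigma}^*S_{\omega,\sigma}$, where $S_{\omega,\sigma}$ is the closure of
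\begin{equation}\label{eq:S}
 x\xi_\sigma+\eta\longmapsto(\supp\sigma)\,x^*\xi_\omega,
 \qquad x\in\M,\quad\eta\perp\M\xi_\sigma .
\end{equation}
In particular,
\begin{equation}\label{eq:half}
 \|\Delta_{\omega,\sigma}^{1/2}\,x\xi_\sigma\|\le\|x\|,
 \qquad x\in\M,\quad\omega\in\St(\M).
\end{equation}
The vectors and relative modular operators of product functionals are the tensor products of those of the factors.

We use two classical theorems.
\begin{itemize}
\item \emph{Sakai's Radon--Nikodym theorem} \cite{Sakai}. If $\psi\le\varphi$ in $\M_*^+$, then $\psi=\varphi(g\,\cdot\,g)$ for some $g\in\M$ with $0\le g\le\1$.
\item \emph{The minimax theorem} \cite{Sion}, needed only in Section~\ref{sec:dec}. Let $X,Y$ be convex subsets of normed spaces, with $X$ compact. If $f:X\times Y\to\mathbb R$ is separately continuous, convex on $X$ and concave on $Y$, then $\min_X\sup_Yf=\sup_Y\min_Xf$.
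\end{itemize}

\subsection{Information-theoretic quantities}

Let $\rho\in\St(\M)$ and $\sigma\in\M_*^+$. As in \cite{LQZ}, the sandwiched R\'enyi divergence of order $1+s>1$ is defined by the Araki--Masuda formula \cite{AM,BST}
\begin{equation}\label{eq:AM}
 D_{1+s}(\rho\Vert\sigma)=\frac1\beta\log\sup_{\omega\in\St(\M)}
 \|\Delta_{\omega,\sigma}^{\beta/2}\xi_\rho\|^2,
 \qquad\beta=\frac s{1+s}.
\end{equation}
The norm is $+\infty$ outside the domain, and the divergence is $+\infty$ unless $\supp\rho\le\supp\sigma$. Put $Q_{1+s}=2^{sD_{1+s}}$ and $D_\infty(\rho\Vert\sigma)=\log\inf\{c>0:\rho\le c\sigma\}$. The expression $sD_{1+s}$ is read as $0$ at $s=0$.

We use the following basic properties \cite{BST,Jencova,Hiai}. The divergence $D_{1+s}$ is additive on tensor products, is at most $D_\infty$, and does not increase under normal unital completely positive maps. On an abelian algebra, $Q_{1+s}=\int(d\rho/d\sigma)^{1+s}\,d\sigma$. Consequently, for every test with $\sigma(T)>0$,
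\begin{equation}\label{eq:dpi}
 \rho(T)^{1+s}\sigma(T)^{-s}\le Q_{1+s}(\rho\Vert\sigma).
\end{equation}

Let $\tilde\rho\in\M_*^+$ with $\tilde\rho(\1)\le1$. The fidelity $F(\rho,\tilde\rho)$ is the supremum of $|\langle\xi,\eta\rangle|$ over vectors $\xi,\eta$ that represent $\rho,\tilde\rho$ in a common representation \cite{Uhlmann}. Since $\rho$ is normalized, this is also the generalized fidelity. The purified distance $P=\sqrt{1-F^2}$ satisfies $1-F\le P^2\le2(1-F)$. It does not increase when both arguments are tensored with the same state. For a test $T$ and vectors as above, $\|T^{1/2}\xi\|^2\le2\|T^{1/2}\eta\|^2+2\|\xi-\eta\|^2$. Optimizing over the vectors gives
\begin{equation}\label{eq:test}
 \rho(T)\le2\tilde\rho(T)+4P(\rho,\tilde\rho)^2 .
\end{equation}
In Section~\ref{sec:dec} we also use Alberti's formula \cite{Alberti}, in its additive form:
\begin{equation}\label{eq:alberti}
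 2F(\rho,\tilde\rho)=\inf\{\rho(x)+\tilde\rho(x^{-1}):x\in\M_+\text{ invertible}\}.
\end{equation}

The smoothing quantity and the hockey-stick divergence are
\begin{align*}
 \Delta(\rho\Vert\sigma,\lambda)
 &=\inf\{P(\rho,\tilde\rho):\tilde\rho\in\M_*^+,\ \tilde\rho(\1)\le1,\ \tilde\rho\le2^\lambda\sigma\},\\
 h_\gamma(\rho\Vert\sigma)
 &=\sup_{0\le T\le\1}\{\rho(T)-\gamma\sigma(T)\}=(\rho-\gamma\sigma)_+(\1),
\end{align*}
where $\lambda\in\mathbb R$, $\gamma>0$, and $(\cdot)_+$ is the positive part in the Jordan decomposition.

\section{The smoothing exponent in von Neumann algebras}\label{sec:smooth}

Throughout this section $\M$ is arbitrary, $\rho\in\St(\M)$ and $\sigma\in\M_*^+$.

\subsection{A Datta--Renner type estimate}

\begin{lemma}\label{lem:sakai}
For every $\gamma>0$ there is $g\in\M$ with $0\le g\le\1$ such that
\begin{equation}\label{eq:g}
 \rho(g\,\cdot\,g)\le\gamma\sigma,\qquad
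 \rho(\1-g^2)\le h_\gamma(\rho\Vert\sigma).
\end{equation}
Moreover,
\begin{equation}\label{eq:compare}
 \tfrac14h_{2\gamma}(\rho\Vert\sigma)\le\Delta(\rho\Vert\sigma,\log\gamma)^2\le2h_\gamma(\rho\Vert\sigma).
\end{equation}
\end{lemma}

\begin{proof}
The functional $\varphi=\gamma\sigma+(\rho-\gamma\sigma)_+$ dominates both $\gamma\sigma$ and $\rho$. By Sakai's theorem, $\gamma\sigma=\varphi(g\,\cdot\,g)$ with $0\le g\le\1$. Hence $\rho(g\,\cdot\,g)\le\gamma\sigma$ and
\[
 \rho(\1-g^2)\le\varphi(\1-g^2)=\varphi(\1)-\gamma\sigma(\1)=h_\gamma(\rho\Vert\sigma).
\]
The subnormalized functional $\tilde\rho=\rho(g\,\cdot\,g)$ is represented by $g\xi_\rho$. Therefore $F(\rho,\tilde\rho)\ge\rho(g)\ge\rho(g^2)\ge1-h_\gamma(\rho\Vert\sigma)$, which gives the upper bound in \eqref{eq:compare}. The lower bound is \eqref{eq:test}, applied to any subnormalized $\tilde\rho\le\gamma\sigma$.
\end{proof}

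The same element $g$ controls the spectral tail of every relative modular operator in \eqref{eq:AM}.

\begin{lemma}\label{lem:tail}
Let $0<t<s$ and $c>0$. If $h_{c\gamma}(\rho\Vert\sigma)\le\gamma^{-s}$ for all $\gamma\ge1$, then
\[
 D_{1+t}(\rho\Vert\sigma)\le\log c+C(s,t),\qquad
 C(s,t)=\frac{1+t}t\log\Bigl(1+\frac{4t(1+s)}{s-t}\Bigr).
\]
\end{lemma}

\begin{proof}
After replacing $\sigma$ by $c\sigma$, we may assume $c=1$. The test $\1-\supp\sigma$ shows that $\supp\rho\le\supp\sigma$. Fix $\omega\in\St(\M)$, and let $\mu$ be the spectral probability measure of $\Delta_{\omega,\sigma}$ at $\xi_\rho$.

Given $\gamma\ge1$, take $g$ as in \eqref{eq:g}. Then $\|ag\xi_\rho\|^2\le\gamma\|a\xi_\sigma\|^2$ for all $a\in\M$. So the map $a\xi_\sigma\mapsto ag\xi_\rho$, extended by zero on $(\M\xi_\sigma)^\perp$, defines $y\in\M'$ with $\|y\|^2\le\gamma$. The element $x=JyJ\in\M$ satisfies $x\xi_\sigma=Jg\xi_\rho$. Using $J\xi_\rho=\xi_\rho$, $(\1-g)^2\le\1-g^2$ and \eqref{eq:half}, we get
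\[
 \|\xi_\rho-x\xi_\sigma\|^2=\rho\bigl((\1-g)^2\bigr)\le\gamma^{-s},
 \qquad
 \|\Delta_{\omega,\sigma}^{1/2}\,x\xi_\sigma\|^2\le\gamma .
\]
Let $\Pi$ be the spectral projection of $\Delta_{\omega,\sigma}$ for $(u,\infty)$, where $u=\gamma^{1+s}$. By Chebyshev's inequality,
\[
 \|\Pi\xi_\rho\|\le\|\xi_\rho-x\xi_\sigma\|+u^{-1/2}\|\Delta_{\omega,\sigma}^{1/2}\,x\xi_\sigma\|\le2\gamma^{-s/2}.
\]
Thus $\mu((u,\infty))\le4u^{-s/(1+s)}$ for all $u\ge1$. For $\beta=t/(1+t)$ this yields
\[
 \|\Delta_{\omega,\sigma}^{\beta/2}\xi_\rho\|^2
 =\int_0^\infty\beta u^{\beta-1}\mu((u,\infty))\,du
 \le1+\frac{4t(1+s)}{s-t}.
\]
The bound does not depend on $\omega$, so \eqref{eq:AM} finishes the proof.
\end{proof}

\subsection{A Mosonyi--Ogawa type formula}\label{sec:MO}

In this section we need only the functions $q_n(T)=\sigma_n(T)$, with $\sigma\ne0$. For later use we allow $q_n$ to be the pointwise supremum of a bounded family in $(\M_n)_*^+$, subject to
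\begin{equation}\label{eq:mult}
 q_1(\1)>0,\qquad q_{n+m}(T\ot T')=q_n(T)\,q_m(T')\quad\text{for all tests }T,T'.
\end{equation}
For $\gamma>0$ and $s\ge0$ define
\[
 H_n(\gamma)=\sup_T\{\rho_n(T)-\gamma q_n(T)\},\qquad
 \Lambda(s)=\sup_{n\ge1}\sup_T\frac1n\log\frac{\rho_n(T)^{1+s}}{q_n(T)^s}.
\]
Here $T$ runs over the invertible tests in $\M_n$, for which $\rho_n(T)$ and $q_n(T)$ are positive. By continuity, admitting all tests does not change $H_n$. If $\rho_n(T)>\gamma q_n(T)$, then $\rho_n(T)\le\gamma^{-s}\rho_n(T)^{1+s}q_n(T)^{-s}$. Hence
\begin{equation}\label{eq:chernoff}
 H_n(\gamma)\le\gamma^{-s}2^{n\Lambda(s)}.
\end{equation}

\begin{lemma}\label{lem:line}
Let $r\in\mathbb R$, $c>0$ and $L(r)=\sup_{s\ge0}\{sr-\Lambda(s)\}$. If $L(r)=\infty$ or $H_1(2^r)>0$, then
\[
 \lim_{n\to\infty}-\frac1n\log H_n(c\,2^{nr})=L(r).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:chernoff}, the lower limit is at least $L(r)$. It remains to assume $H_1(2^r)>0$ and to show that $e\le L(r)$ for every real $e$ below the upper limit. Assign to each invertible test $T\in\M_n$ the point
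\[
 z(T)=(u,v)=\Bigl(\log\frac{\rho_n(T)}{2^{nr}q_n(T)},\ \log\rho_n(T)+ne\Bigr)\in\mathbb R^2 .
\]
By \eqref{eq:mult}, $z(T\ot T')=z(T)+z(T')$.

No $z(T)$ lies in the open quadrant $(0,\infty)^2$. Suppose one did, and write $N=kn+j$ with $0\le j<n$. Both coordinates $u_N,v_N$ of $z(T^{\ot k}\ot\1^{\ot j})$ would tend to $+\infty$ with $N$. This would give
\[
 H_N(c\,2^{Nr})\ge2^{-Ne}\,2^{v_N}(1-c\,2^{-u_N})\ge2^{-Ne}
\]
for all large $N$, contrary to the choice of $e$.

The convex hull of the points $z(T)$ also misses the quadrant. Indeed, a convex combination in the quadrant may be taken to have rational weights, and clearing denominators turns it into the point of a tensor product of tests. Separating the hull from the quadrant gives $a,b\ge0$, not both zero, with $au+bv\le0$ for every $z(T)=(u,v)$. Since $H_1(2^r)>0$, some test has $u>0$, and so $b>0$. With $s=a/b$, the inequalities $su+v\le0$ say exactly that $\Lambda(s)\le sr-e$. Hence $e\le L(r)$.
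\end{proof}

\begin{proposition}\label{prop:Lambda}
If $\sigma\ne0$ and $q_n=\sigma_n$, then $\Lambda(s)=sD_{1+s}(\rho\Vert\sigma)$ for all $s\ge0$.
\end{proposition}

\begin{proof}
Clearly $\Lambda(0)=0$, so let $s>0$. The inequality ``$\le$'' follows from \eqref{eq:dpi} and additivity. For the converse, suppose that $\ell=\Lambda(s)/s$ is finite. By \eqref{eq:chernoff}, the pair $(\rho_n,\sigma_n)$ satisfies the hypothesis of Lemma~\ref{lem:tail} with $c=2^{n\ell}$. Therefore
\[
 nD_{1+t}(\rho\Vert\sigma)\le n\ell+C(s,t),\qquad0<t<s .
\]
Letting $n\to\infty$ gives $D_{1+t}(\rho\Vert\sigma)\le\ell$. Now let $t\uparrow s$, applying Fatou's lemma to the spectral integral in \eqref{eq:AM} for each $\omega$. We obtain $D_{1+s}(\rho\Vert\sigma)\le\ell$.
\end{proof}

\subsection{The exact exponent}

\begin{theorem}[Lin--Qiu--Zhang]\label{thm:smooth}
Let $\M$ be a von Neumann algebra, $\rho\in\St(\M)$ and $\sigma\in\M_*^+$. For every real $r\ne D_\infty(\rho\Vert\sigma)$,
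\[
 \lim_{n\to\infty}-\frac1n\log\Delta(\rho_n\Vert\sigma_n,nr)
 =\frac12\sup_{s\ge0}s\bigl(r-D_{1+s}(\rho\Vert\sigma)\bigr).
\]
\end{theorem}

\begin{proof}
If $\sigma=0$, both sides vanish. Otherwise take $q_n=\sigma_n$. By Proposition~\ref{prop:Lambda}, the right-hand side is $\frac12L(r)$. By \eqref{eq:compare},
\[
 \tfrac14H_n(2\cdot2^{nr})\le\Delta(\rho_n\Vert\sigma_n,nr)^2\le2H_n(2^{nr}).
\]
If $r>D_\infty(\rho\Vert\sigma)$, then $L(r)=\infty$. If $r<D_\infty(\rho\Vert\sigma)$, then $\rho\not\le2^r\sigma$, so $H_1(2^r)>0$. In both cases Lemma~\ref{lem:line} applies.
\end{proof}

\section{Catalytic decoupling in von Neumann algebras}\label{sec:dec}

Let $\HH$ be a Hilbert space of finite dimension $d$. We identify states on $\B(\HH)$ with density matrices, write $\St(\HH)$ for the set of them, and denote maximally mixed states by $\pi$. Let $\rho\in\St(\M\bar\ot\B(\HH))$ have marginal $\rho_\M$ on $\M$. For $1<\alpha\le\infty$, put
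\[
 I_\alpha=I_\alpha(\M:\HH)_\rho=\inf_{\tau\in\St(\HH)}D_\alpha(\rho\Vert\rho_\M\ot\tau).
\]
A protocol first adjoins a finite-dimensional catalyst $\KK$ in a state $\eta$. It then proceeds in one of two ways.

\smallskip\noindent\textbf{Random unitaries.}
One of $m$ unitaries on $\HH\ot\KK$ is chosen uniformly at random and applied. The cost is $\log m$.

\smallskip\noindent\textbf{Removal of a subsystem.}
A unitary $\HH\ot\KK\to\HH'\ot\LL$ is applied and $\LL$ is discarded. The cost is $\log\dim\LL$.

\smallskip
The error is the purified distance from the output to a state $\rho_\M\ot\omega$, where $\omega$ is any state of the remaining finite-dimensional system. Let $P^{\decu}(\rho,k)$ and $P^{\dec}(\rho,k)$ be the respective infima of the error at cost at most $k$. The reliability function is
\[
 E^{\dec}(\rho,r)=\limsup_{n\to\infty}-\frac1n\log P^{\dec}(\rho_n,nr),
\]
and $E^{\decu}$ is defined likewise.

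\begin{theorem}[Lin--Qiu--Zhang]\label{thm:dec}
Let $\M$ be a von Neumann algebra, $\rho\in\St(\M\bar\ot\B(\HH))$ and $r\ge0$. Then
\begin{align}
 E^{\dec}(\rho,r)&\ge\max_{0\le s\le1}s\bigl(r-\tfrac12I_{1+s}\bigr),\label{eq:ach}\\
 E^{\dec}(\rho,r)&\le\sup_{s\ge0}s\bigl(r-\tfrac12I_{1+s}\bigr)\qquad\text{if }r\ne\tfrac12I_\infty.\label{eq:conv}
\end{align}
The two right-hand sides are equal when
\[
 r\le R^\sharp=\frac12\,\frac d{ds}\bigl(sI_{1+s}\bigr)\Big|_{s=1},
\]
where the derivative may be taken from the right. Thus \eqref{eq:ach} is an equality for $r\le R^\sharp$ with $r\ne\frac12I_\infty$. The same statements hold for $E^{\decu}(\rho,2r)$.
\end{theorem}

\begin{remark}
In \cite{LQZ} the restriction $r\ne\frac12I_\infty$ is displayed with the upper bound only, but the equality needs it too. For a product state and $r=0$, one has $R^\sharp=0$ and $E^{\dec}=\infty$, while the maximum in \eqref{eq:ach} is $0$.
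\end{remark}

We apply Section~\ref{sec:MO} to the algebra $\M\bar\ot\B(\HH)$, with
\[
 q_n(T)=\max_{\tau\in\St(\HH^{\ot n})}(\rho_\M^{\ot n}\ot\tau)(T)
 =\bigl\|(\rho_\M^{\ot n}\ot\mathrm{id})(T)\bigr\|.
\]
The second expression shows that \eqref{eq:mult} holds. From now on $H_n$, $\Lambda$ and $L$ refer to this choice. By the minimax theorem,
\begin{equation}\label{eq:minimax}
 H_n(\gamma)=\min_{\tau\in\St(\HH^{\ot n})}h_\gamma(\rho_n\Vert\rho_\M^{\ot n}\ot\tau).
\end{equation}
Recall that averaging over the $b^2$ Weyl unitaries of a $b$-dimensional system replaces that system by $\pi$. One of these unitaries is the identity, so $\rho\le d^2\rho_\M\ot\pi$. In particular, $I_\alpha\le2\log d$.

\subsection{A convex-split lemma and one-shot bounds}

\begin{lemma}\label{lem:split}
Let $\tau\in\St(\HH)$ and $\theta=\rho_\M\ot\tau$. With $m$ copies $\HH_1,\dots,\HH_m$ of $\HH$, set
\[
 \Omega=\frac1m\sum_{j=1}^m\rho_{\M\HH_j}\ot\bigotimes_{i\ne j}\tau_{\HH_i},
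 \qquad\Theta=\rho_\M\ot\tau^{\ot m}.
\]
Then $P(\Omega,\Theta)^2\le4m^{-s}Q_{1+s}(\rho\Vert\theta)$ for $0<s\le1$.
\end{lemma}

\begin{proof}
We may assume that $Q_{1+s}(\rho\Vert\theta)<\infty$. If $x$ is positive and invertible, then $y=(\1-x)(\1+x)^{-1}$ is a self-adjoint contraction, and functional calculus gives
\[
 \1-x=\frac{2y}{\1+y}\le2y,\qquad
 \1-x^{-1}=\frac{-2y}{\1-y}\le-2y-y^2 .
\]
By \eqref{eq:alberti}, therefore,
\begin{equation}\label{eq:quad}
 P(\Omega,\Theta)^2\le2-2F(\Omega,\Theta)\le\sup_{y=y^*,\ \|y\|\le1}\bigl\{2(\Omega-\Theta)(y)-\Theta(y^2)\bigr\}.
\end{equation}

Let $\mathbb E_j$ be the conditional expectation that evaluates $\tau$ on every register except $\HH_j$, and let $\mathbb E_0$ evaluate $\tau$ on all $m$ registers. These maps are orthogonal projections for the semi-inner product $\Theta(a^*b)$, and $\mathbb E_i\mathbb E_j=\mathbb E_0$ for $i\ne j$. So the projections $\mathbb E_j-\mathbb E_0$, $1\le j\le m$, are mutually orthogonal. Fix $y$ as in \eqref{eq:quad}, and regard $y_j=\mathbb E_jy-\mathbb E_0y$ as a self-adjoint element of $\M\bar\ot\B(\HH)$, of norm at most $2$. Then
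\[
 (\Omega-\Theta)(y)=\frac1m\sum_j\rho(y_j),\qquad\sum_j\theta(y_j^2)\le\Theta(y^2),
\]
the second relation being Bessel's inequality. The expression in \eqref{eq:quad} is thus at most the average over $j$ of $2\rho(y_j)-m\theta(y_j^2)$.

Let $\nu$ be the distribution of $y_j$ in the state $\theta$. By data processing, its distribution in the state $\rho$ has the form $f\,d\nu$ with $\int f^{1+s}d\nu\le Q_{1+s}(\rho\Vert\theta)$. For $|\lambda|\le2$,
\[
 2f\lambda-m\lambda^2\le\min\{4f,f^2/m\}\le4m^{-s}f^{1+s}.
\]
Integrating against $\nu(d\lambda)$ gives $2\rho(y_j)-m\theta(y_j^2)\le4m^{-s}Q_{1+s}(\rho\Vert\theta)$.
\end{proof}

The protocol and the comparison of the two formulations in the next proposition are standard \cite{MBDRC,LY}.

\begin{proposition}\label{prop:oneshot}
For $k\ge0$, $0<s\le1$ and $\tau\in\St(\HH)$,
\[
 \tfrac18H_1(4\cdot2^{2k})\le P^{\decu}(\rho,2k)^2\le P^{\dec}(\rho,k)^2
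 \le16\cdot2^{-2sk}Q_{1+s}(\rho\Vert\rho_\M\ot\tau).
\]
\end{proposition}

\begin{proof}
For the first inequality, consider a protocol with catalyst state $\eta$, unitaries $U_1,\dots,U_m$ where $m\le2^{2k}$, output $\rho'$ and target $\rho_\M\ot\omega$. Given a test $T\in\M\bar\ot\B(\HH)$, put
\[
 T_i=U_i(T\ot\1_\KK)U_i^*,\qquad A=\sum_iT_i,\qquad T'=A(\1+A)^{-1}.
\]
Since $x/(1+x)$ is operator monotone, the test $T'$ satisfies $\frac12T_i\le T'\le A$ for every $i$. The lower bound gives $\rho'(T')\ge\frac12\rho(T)$. Each $(\rho_\M\ot\omega)(T_i)$ equals $(\rho_\M\ot\tau_i)(T)$ for some $\tau_i\in\St(\HH)$, so the upper bound gives $(\rho_\M\ot\omega)(T')\le mq_1(T)$. Now \eqref{eq:test} yields
\[
 \rho(T)-4mq_1(T)\le8P(\rho',\rho_\M\ot\omega)^2 .
\]

For the second inequality, apply a random Weyl unitary to $\LL$ instead of discarding it. This doubles the cost and tensors the output with $\pi$.

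For the third, let $b=\lfloor2^k\rfloor\ge2^{k-1}$ and $m=b^2$. Take as catalyst $m-1$ copies of $\tau$ together with the state $\pi$ on $\mathbb C^b\ot\mathbb C^b$. Let $(\phi_j)_{j=1}^m$ be an orthonormal basis of maximally entangled vectors in the latter space, and let $V_j$ swap the input $\HH_1$ with $\HH_j$. Apply $\sum_jV_j\ot|\phi_j\rangle\langle\phi_j|$ and discard one factor $\mathbb C^b$. Every $\phi_j$ has marginal $\pi$, so the output is $\Omega\ot\pi$. Lemma~\ref{lem:split} bounds its distance from $\Theta\ot\pi$ as required.
\end{proof}

\subsection{The R\'enyi mutual information and tests}

To identify $\Lambda$, we must handle states on $\HH^{\ot n}$ that are not products.

\begin{lemma}\label{lem:add}
For $1<\alpha<\infty$ and every invertible $\tau\in\St(\HH^{\ot n})$,
\[
 D_\alpha(\rho_n\Vert\rho_\M^{\ot n}\ot\tau)\ge nI_\alpha .
\]
\end{lemma}

\begin{proof}
Put $\beta=1-1/\alpha$ and $\varphi=\rho_\M\ot\Tr$, and first let $n=1$. The standard Hilbert space is the tensor product of $L^2(\M)$ with the Hilbert--Schmidt operators on $\HH$. Let $R_a$ be right multiplication by $a\in\B(\HH)$ on the second factor. It commutes with the algebra, and
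\[
 R_a\xi_\varphi=(\1\ot a)\xi_\varphi,\qquad
 \xi_{\rho_\M\ot\tau}=R_{\tau^{1/2}}\xi_\varphi,\qquad
 \supp(\rho_\M\ot\tau)=\supp\varphi=(\supp\rho_\M)\ot\1 .
\]
Substitution in \eqref{eq:S} gives $S_{\omega,\varphi}R_u=(\1\ot u^*)S_{\omega,\varphi}$ for unitary $u$, and $S_{\omega,\rho_\M\ot\tau}=S_{\omega,\varphi}R_{\tau^{-1/2}}$. Hence $\Delta_{\omega,\varphi}$ commutes with all $R_a$, and $\Delta_{\omega,\rho_\M\ot\tau}=R_{\tau^{-1}}\Delta_{\omega,\varphi}$.

Since $\rho\le d\varphi$, formula \eqref{eq:AM} shows that the vectors $\zeta_\omega=\Delta_{\omega,\varphi}^{\beta/2}\xi_\rho$ exist and are bounded uniformly in the state $\omega$. Define positive matrices $X_\omega$ by $\Tr(X_\omega a)=\langle\zeta_\omega,R_a\zeta_\omega\rangle$. Then \eqref{eq:AM} becomes
\begin{equation}\label{eq:X}
 2^{\beta D_\alpha(\rho\Vert\rho_\M\ot\tau)}=\sup_\omega\Tr(X_\omega\tau^{-\beta}).
\end{equation}

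For a positive matrix $X$, the infimum over invertible density matrices is
\[
 N(X):=\inf_\tau\Tr(X\tau^{-\beta})=\bigl(\Tr X^{1/(1+\beta)}\bigr)^{1+\beta}.
\]
Here ``$\ge$'' follows from H\"older's inequality in an eigenbasis of $\tau$ and Jensen's inequality $(X_{ii})^{1/(1+\beta)}\ge(X^{1/(1+\beta)})_{ii}$. For ``$\le$'', take $\tau\propto(X+\varepsilon\1)^{1/(1+\beta)}$ and let $\varepsilon\downarrow0$. In particular, $N(X^{\ot n})=N(X)^n$.

The closed convex hull $\mathcal X$ of the matrices $X_\omega$ is compact. The function $\Tr(X\tau^{-\beta})$ is linear in $X$, and it is convex in $\tau$ because $x^{-\beta}$ is operator convex. By the minimax theorem and \eqref{eq:X}, some $X\in\mathcal X$ satisfies $N(X)\ge2^{\beta I_\alpha}$.

Finally, apply \eqref{eq:X} to $\rho_n$ and to product states, for which $X_{\omega_1\ot\cdots\ot\omega_n}=X_{\omega_1}\ot\cdots\ot X_{\omega_n}$. Taking convex combinations and limits in each factor gives
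\[
 2^{\beta D_\alpha(\rho_n\Vert\rho_\M^{\ot n}\ot\tau)}
 \ge\Tr(X^{\ot n}\tau^{-\beta})\ge N(X)^n\ge2^{n\beta I_\alpha}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:LambdaI}
For all $s\ge0$, $\Lambda(s)=sI_{1+s}$. This function is finite, convex and continuous on $[0,\infty)$.
\end{proposition}

\begin{proof}
Since $q_n(T)\ge(\rho_\M\ot\tau)^{\ot n}(T)$ for each $\tau\in\St(\HH)$, additivity and \eqref{eq:dpi} give $\Lambda(s)\le sI_{1+s}\le2s\log d$. The test $\1$ gives $\Lambda(s)\ge0$. As a supremum of affine functions, $\Lambda$ is convex, and these bounds make it continuous.

Let $0<t<s$ and $\ell=\Lambda(s)/s$, and choose $\varepsilon>0$ with $s'=s/(1+\varepsilon)>t$. Fix $n$. By \eqref{eq:chernoff} and \eqref{eq:minimax}, there are states $\tau_k$ on $\HH^{\ot n}$ such that
\[
 h_{2^{n\ell+k}}(\rho_n\Vert\rho_\M^{\ot n}\ot\tau_k)\le2^{-ks},\qquad k=0,1,2,\dots
\]
The condition is empty for $k=0$, so we take $\tau_0=\pi$. Set
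\[
 \tau=(1-2^{-\varepsilon})\sum_{k\ge0}2^{-k\varepsilon}\tau_k,\qquad
 c=\frac{2^{1+\varepsilon}}{1-2^{-\varepsilon}} .
\]
The state $\tau$ is invertible. For $\gamma\ge1$ and $k=\lceil(\log\gamma)/(1+\varepsilon)\rceil$, we have $c\gamma\tau\ge2^k\tau_k$. Hence
\[
 h_{c2^{n\ell}\gamma}(\rho_n\Vert\rho_\M^{\ot n}\ot\tau)\le2^{-ks}\le\gamma^{-s'} .
\]
Lemmas~\ref{lem:tail} and~\ref{lem:add} now give $nI_{1+t}\le n\ell+\log c+C(s',t)$. Letting $n\to\infty$, we get $I_{1+t}\le\Lambda(s)/s$. Letting $s\downarrow t$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dec}}

Apply Proposition~\ref{prop:oneshot} to $\rho_n$, with $k=nr$ and the state $\tau^{\ot n}$. For $0<s\le1$,
\[
 \tfrac18H_n(4\cdot2^{2nr})\le P^{\decu}(\rho_n,2nr)^2\le P^{\dec}(\rho_n,nr)^2
 \le16\cdot2^{-ns(2r-D_{1+s}(\rho\Vert\rho_\M\ot\tau))}.
\]
Optimizing the last expression over $\tau$ and $s$ proves \eqref{eq:ach} for both formulations; the value $s=0$ gives a trivial bound.

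By Proposition~\ref{prop:LambdaI}, the right-hand side of \eqref{eq:conv} is $\frac12L(2r)$. It is infinite if $2r>I_\infty$. If $2r<I_\infty$, no $\tau$ satisfies $\rho\le2^{2r}\rho_\M\ot\tau$, so $H_1(2^{2r})>0$ by \eqref{eq:minimax}. Lemma~\ref{lem:line} then proves \eqref{eq:conv} for both formulations.

The function $s\mapsto sr-\frac12\Lambda(s)$ is concave and continuous, and its right derivative at $s=1$ is $r-R^\sharp$. If $r\le R^\sharp$, it is nonincreasing on $[1,\infty)$, so its supremum is attained in $[0,1]$. The two bounds then agree. \qed

\end{document}
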